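\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\val}{\mathrm{val}}

\title[De Rham extensions of wild type]{Wild ramification in reductions of de Rham extensions of wild type}
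\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an unramified extension of $\Q_p$ and $\chi$ a mod $p$ character of its Galois group. A conjecture of Demb\'el\'e, Diamond and Roberts, proved by Calegari, Emerton, Gee and Mavrides, uses the Artin--Hasse exponential to identify the classes in $H^1(G_K,\chi)$ that lift to crystalline extensions with Hodge--Tate weights bounded by $p$. For $p\ge5$ we obtain such a description for all de Rham extensions of wildly ramified inertial type, with no bound on the weights and no hypothesis on $\chi$. For most $\chi$ the answer is the subspace attached to a Serre weight, which is found by rotating the signs of the Hodge--Tate weights by the conductor of the type, and the Artin--Hasse basis lifts to a canonical splitting of the cohomology in characteristic zero. We also show that this rule fails for tame types.
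\end{abstract}

\maketitle

\section{Introduction}

The weight in Serre's modularity conjecture \cite{serre} is read off from the restriction of a mod $p$ Galois representation to a decomposition group at $p$. When this restriction is reducible, the recipe involves a condition on wild ramification, namely whether the extension is peu or tr\`es ramifi\'ee. Over a totally real field in which $p$ is unramified, Buzzard, Diamond and Jarvis \cite{bdj} replaced this one condition by a collection of subspaces of a local cohomology group. Each subspace consists of classes that lift to crystalline extensions with prescribed Hodge--Tate weights of absolute value at most $p$.

Demb\'el\'e, Diamond and Roberts \cite{ddr} constructed a basis of the cohomology group from the Artin--Hasse exponential, and conjectured that each of these subspaces is spanned by an explicit part of the basis. Calegari, Emerton, Gee and Mavrides \cite{cegm} proved the conjecture. Steinmetz \cite{ste} extended it to ramified base fields, and Bartlett and Steinmetz \cite{bs} recast it in terms of Kummer theory. All of these results concern crystalline lifts of small weight, to which the methods of Gee, Liu and Savitt \cite{gls} apply; tamely potentially Barsotti--Tate lifts are studied in \cite{ds}. The aim of this paper is to treat all de Rham lifts whose inertial type is wildly ramified. No bound on the weights is needed for these.

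To be more precise, let $K/\Q_p$ be unramified of degree $f$, with embeddings $\tau_i=\tau_0\circ\Frob^i$. Let $\psi$ be a de Rham character of $G_K$ with reduction $\chi$, let $h_i$ be its $\tau_i$-labelled Hodge--Tate weight, and let $p^a$ be the conductor of its inertial type. The integral Bloch--Kato group of $\psi$ reduces to a subspace
$$L_\psi\subset H^1(G_K,\chi).$$
Suppose first that the digits of $\chi$ with respect to the fundamental characters lie between $2$ and $p-2$, and let $c_0,\dots,c_{f-1}$ be the basis of \cite{ddr}. If $\psi$ is one of the crystalline characters in the recipe for the Serre weights, then $a=0$ and the theorem of \cite{ddr,cegm} reads
\begin{equation}\label{eq:rule}
L_\psi=\mathrm{span}\{\,c_j\mid h_{j+a}>0\,\}.
\end{equation}
We prove that (\ref{eq:rule}) holds for every $\psi$ with $a\ge2$, whatever its weights (Corollary~\ref{cor:generic}). Thus the Serre weights of a reducible representation can be tested on reducible lifts of any wild type. One might hope that (\ref{eq:rule}) holds for all de Rham characters, but we show that it can fail when $a=1$ (Proposition~\ref{prop:tame}).

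For the remaining $\chi$, the space $L_\psi$ need not be spanned by part of the basis. Our main result, Theorem~\ref{thm:main}, determines it for every $\chi$ and every $\psi$ with $a\ge2$, provided that $p\ge5$. It is given by explicit linear conditions on the values of a class on Artin--Hasse units. The conditions involve the weights only through their signs, and the type only through $a\bmod f$ and one element of the residue field. For each choice of these data there is one exceptional $\chi$, for which $L_\psi$ depends on $\psi$ to first order; we determine this dependence too. We do not treat $p\le3$ or ramified $K$.

The proof has two parts. We first show that the cohomology of $\psi$ with coefficients in the functions on a suitable circle of the Fargues--Fontaine curve vanishes. This splits $H^1(G_K,\psi)$ into $f$ lines, and the Bloch--Kato subspace is the sum of some of them. We then compute generators of the lines by an expansion in which the weights appear only in the error term. The vanishing rests on the method of Tate and Sen \cite{tate,bc} and on an estimate modelled on the one used by Cherbonnier and Colmez \cite{cc} in the cyclotomic tower. The passage to Artin--Hasse units, by way of a field of norms and Schmid's reciprocity law, follows \cite{cegm} (see also \cite{abr}), though our tower is different.

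Two related phenomena were already known. Wild types behave uniformly in the weight in the study of slopes \cite{lwx} and of deformation rings over $\Q_p$ \cite{an}. Closer to our result, for $f=2$ and conjugate self-dual $\psi$ the Bloch--Kato line alternates with the parity of $a$. This is the subject of Rubin's conjecture on local units \cite{rubin}, proved in \cite{bko} and generalized in \cite{bkno}. Our argument needs no self-duality, and it shows that for general $f$ the alternation is a rotation with period $f$.

Section~\ref{sec:weights} fixes notation and recalls the crystalline case. In Section~\ref{sec:tower} we attach a $\Z_p$-extension to the type, and in Section~\ref{sec:AH} we compute norms of Artin--Hasse units along it. The splitting is constructed in Section~\ref{sec:split} and its generators in Section~\ref{sec:basis}. Section~\ref{sec:main} contains the main theorem and its consequences, which we spell out for $f=2$ in Section~\ref{sec:quad}.

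\section{Serre weights and de Rham extensions}\label{sec:weights}

\subsection{Notation}
Throughout, $p\ge5$ and $K/\Q_p$ is unramified of degree $f$, with residue field $k$ of order $q$. We write $I_K$ and $P_K$ for the inertia and wild inertia subgroups of $G_K$, and $\Frob_K$ for an arithmetic Frobenius. The Artin map $\Art$ sends uniformizers to geometric Frobenius elements. Square brackets denote Teichm\"uller lifts.

Let $E$ be a sufficiently large finite extension of $\Q_p$, with ring of integers $\CO$, maximal ideal $\gm$ and residue field $\F$. Fix $\tau_0:K\to E$ and put $\tau_i=\tau_0\circ\Frob^i$ for $i\in\Z$, where $\Frob$ is the absolute Frobenius. The \emph{$i$th component} of a module over $\CO_K\otimes\CO$ is the summand on which $\CO_K$ acts through $\tau_i$. All Frobenius maps $\varphi$ are $\CO$-linear, so $\varphi$ sends the $(i+1)$st component to the $i$th.

\subsection{De Rham characters}
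Let $\psi:G_K\to\CO^\times$ be a de Rham character with reduction $\chi$. On $\CO_K^\times$ we have
$$\psi\circ\Art=\eta\cdot\prod_{i=0}^{f-1}\tau_i^{h_i},$$
where $\eta$ has finite order and the $h_i$ are the labelled Hodge--Tate weights, indexed by $\Z/f\Z$. The cyclotomic character $\chi_\cyc$ has all weights $1$. We also view $\eta$ as a character of $I_K$, and we write $p^a$ for its conductor. We say that $\psi$ has \emph{wild type} if $a\ge2$.

The \emph{reduction} of a subspace $W\subset H^1(G_K,E(\psi))$ is the image in $H^1(G_K,\F(\chi))$ of the preimage of $W$ in $H^1(G_K,\CO(\psi))$. This preimage is saturated, and if $\psi\neq1$ its torsion is $H^0(G_K,(E/\CO)(\psi))$. Hence for $\psi\ne1$ the reduction has dimension $\dim W$ if $\chi\ne1$, and $\dim W+1$ if $\chi=1$.

We define $L_\psi$ to be the reduction of $H^1_f(G_K,E(\psi))$. By \cite[\S3]{bk}, the latter space has dimension $\#\{i\mid h_i>0\}$ if $\psi\ne1$, and it equals the space $H^1_g$ of de Rham extensions if $D_{\mathrm{cris}}(\psi^{-1}\chi_\cyc)^{\varphi=1}=0$. In particular, if $a\ge1$ then $L_\psi$ is the set of reductions of de Rham extensions of $\CO$ by $\CO(\psi)$.

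\subsection{Artin--Hasse units}\label{ss:units}
Choose a uniformizer $\pi$ of $K$ and a root $\pi^{1/(q-1)}$. Let $\omega:G_K\to k^\times$ give the action on this root, and put $\omega_i=\tau_i\circ\omega$. There is a unique expression
$$\chi=\mu\prod_{i=0}^{f-1}\omega_i^{b_i}$$
with $\mu$ unramified and with digits $0\le b_i\le p-1$ which are not all zero. Extend the $b_i$ periodically and set $r_i=(q-1)^{-1}\sum_{j=0}^{f-1}b_{i+j}p^j$. Then
\begin{equation}\label{eq:digits}
0<r_i\le1,\qquad pr_{i+1}=r_i+b_i,\qquad \chi=\mu\,\omega_i^{(q-1)r_i}.
\end{equation}
Congruences modulo $p$ between rational exponents are taken in $\Z_p$; for example $r_i\equiv-b_i$.

Let $L/K$ be the unramified extension cut out by $\mu$, let $l$ be its residue field, and put $M=L(\pi^{1/(q-1)})$. Since $[M:K]$ is prime to $p$, class field theory identifies $H^1(G_K,\F(\chi))$ with $\Hom_{\Gal(M/K)}(M^\times,\F(\chi))$. A class $c$ therefore has a value $c(u)$ at each $u\in M^\times\otimes\F$.

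Let $\AH(X)=\exp(\sum_{j\ge0}X^{p^j}/p^j)$. For positive $s\in(q-1)^{-1}\Z$, the map $x\mapsto\AH([x]\pi^s)\otimes1$ is additive \cite[Lemma~4.1]{ddr}, so it extends to a linear map
$$\varepsilon_s:l\otimes\F\to M^\times\otimes\F.$$
It vanishes if $s>p/(p-1)$, as the units involved are then $p$th powers. Choose generators $\lambda_i$, for $i\in\Z$, of the $\mu$-eigenspace in the $i$th component of $l\otimes\F$, in such a way that $\varphi(\lambda_{i+1})=\lambda_i$. We put
$$u_i=\varepsilon_{r_i}(\lambda_i),\qquad u_i'=\varepsilon_{r_i+1}(\lambda_i).$$
Up to scalars and numbering, the basis of the dual of $H^1(G_K,\F(\chi))$ given in \cite[Theorem~5.1]{ddr} consists of the $u_i$ with $b_i\ne0$ and the $u_i'$ with $b_i\ne1$ and $r_i<1/(p-1)$, for $0\le i<f$, together with $\pi\otimes1$ if $\chi$ is trivial and $u_0'$ if $\chi$ is cyclotomic.

\subsection{The crystalline case}
Call $\chi$ \emph{strongly generic} if $2\le b_i\le p-2$ for all $i$. The basis $c_0,\dots,c_{f-1}$ of \cite{ddr} is then dual to $u_1,\dots,u_f$, and up to scalars it does not depend on $\pi$ \cite[\S6]{ddr}.

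Let $\rho$ be an extension of $\chi_2$ by $\chi_1$, where $\chi_1\chi_2^{-1}=\chi$. Let $c_\rho$ be its class and $W(\rho)$ its set of Serre weights \cite{bdj}. We say that a Serre weight $V=\bigotimes_i(\det^{d_i}\otimes\,\mathrm{Sym}^{e_i-1}k^2)\otimes_{\tau_i}\F$, with $1\le e_i\le p$, \emph{belongs to} $J\subset\Z/f\Z$ if
$$\chi_1=\prod_i\omega_i^{d_i}\prod_{i\in J}\omega_i^{e_i}\quad\text{and}\quad\chi_2=\prod_i\omega_i^{d_i}\prod_{i\notin J}\omega_i^{e_i}\quad\text{on }I_K.$$
For strongly generic $\chi$ there is such a weight for every $J$, and the conjecture of \cite{ddr} takes the following form.

\begin{theorem}[\cite{cegm}]\label{thm:cegm}
Suppose that $\chi$ is strongly generic and that $V$ belongs to $J$. Then $V\in W(\rho)$ if and only if $c_\rho$ lies in the span of the $c_j$ with $j\in J$. This span equals $L_\psi$ for every crystalline lift $\psi$ of $\chi$ with $h_i=e_i$ for $i\in J$ and $h_i=-e_i$ for $i\notin J$.
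\end{theorem}

This theorem is not used in the proof of Theorem~\ref{thm:main}.

\section{The $\Z_p$-extension attached to the type}\label{sec:tower}
From here until \S\ref{ss:tame} we assume that $\psi$ has wild type, and we put $n=a-1\ge1$.

\subsection{The first layer}
The map $x\mapsto\eta(1+p^nx)$ is a non-trivial character of $k$. Choose $\beta\in k^\times$ such that its kernel is $\{x\mid\tr_{k/\F_p}(\beta x)=0\}$. We set
$$\pi=p/[\beta],\qquad\beta_i=\tau_i([\beta]^p),\qquad\alpha=\psi(\Art(-\pi))^{-1},$$
and we use this uniformizer in \S\ref{ss:units}.

The group $1+p\CO_K$ is a free $\Z_p$-module on which $\eta$ has order $p^n$. We may therefore choose a surjection $\nu:K^\times\to\Z_p$, trivial on $\pi$, through which $\eta|_{1+p\CO_K}$ factors. It defines a totally ramified $\Z_p$-extension $K_\infty=\bigcup K_m$ of $K$. Since $\nu(1+p^j\CO_K)=p^{j-1}\Z_p$, the upper ramification breaks are $1,2,3,\dots$.

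\begin{lemma}\label{lem:layer}
We have $K_1=K(y_1)$, where $y_1^p-y_1=\pi^{-1}$. The uniformizer $t_1=y_1^{-1}$ has norm $\pi$, and there is $\gamma\in P_K$ such that
$$\gamma(y_1)/y_1\equiv1+t_1+[\beta]t_1^2+([\beta]^2-[\beta]/2)t_1^3\pmod{t_1^4}.$$
\end{lemma}
\begin{proof}
The element $t_1$ is a root of the Eisenstein polynomial $X^p+\pi X^{p-1}-\pi$. The conjugates of $y_1$ are the $y_1+\delta$ with
$$\delta=\delta^p+\sum_{j=1}^{p-1}\binom pj y_1^{p-j}\delta^j.$$
As $py_1^p\equiv[\beta]\bmod t_1^{p-1}$, Hensel's lemma gives one solution in $K(y_1)$ above each element of $\F_p$, so $K(y_1)/K$ is cyclic. The solution above $1$ satisfies $\delta\equiv1+[\beta]t_1\delta-[\beta]t_1^2\delta^2/2\bmod t_1^3$, which gives the congruence. Finally, the norms of $t_1$ and $1+[x]t_1$ are $\pi$ and $1+([x]^p-[x])\pi$. By the choice of $\beta$, these elements and $(K^\times)^p$ generate the kernel of $\nu\bmod p$. Hence $K(y_1)=K_1$.
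\end{proof}

View $\nu$ as a function on $G_K$ and scale it so that $\nu(\gamma)=1$. Then $\zeta=\eta(\gamma)$ is a primitive $p^n$th root of unity. We put
$$T=\zeta^{-1}-1$$
and normalize the valuation $v$ of $E$ by $v(T)=1$, so that $N:=v(p)=p^{n-1}(p-1)\ge4$. Comparing values on $-\pi$, on roots of unity and on $1+p\CO_K$, we find that
\begin{equation}\label{eq:factor}
\psi=\tilde\mu\cdot[\omega_i]^{(q-1)r_i}\cdot\zeta^\nu\cdot\psi^\circ,\qquad\psi^\circ\equiv1\bmod p,
\end{equation}
where $\tilde\mu$ is the unramified lift of $\mu$ with $\tilde\mu(\Frob_K)=\alpha$, and $\psi^\circ$ corresponds to $\prod\tau_i^{h_i}$ on $1+p\CO_K$.

\subsection{The field of norms}
Let $H=G_{K_\infty}$ and let $F$ be the field of norms of $K_\infty/K$ \cite{win}. We view $F$ as a subfield of the tilt $C^\flat$ of $\C_p$, so that $H=G_F$. As $\nu(\pi)=0$, there is a norm-compatible system of uniformizers $t=(\pi,t_1,t_2,\dots)$, and $F=k((t))$. Put $y=t^{-1}$, and normalize the valuation of $C^\flat$ by $\val(t)=1$.

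Let $M_m=MK_m$. Since $t_m^{p^m}/\pi$ is a principal unit, $t_m$ has a unique $(q-1)$st root in $M_m$ whose norm to $M$ is $\pi^{1/(q-1)}$. These roots identify the field of norms of $MK_\infty/M$ with $F_M=l((t^{1/(q-1)}))$. We use two standard facts.
\begin{itemize}
\item[(N1)] The projection $\CO_{F_M}\to\CO_{M_1}/t_1^4$ is a ring homomorphism. It sends $t^s$ to $t_1^s$ and $x\in l$ to $[x^{1/p}]$. This is \cite[\S2.2--2.3]{win}, since the first break of $K_\infty/K_1$ is $p+1$ and $(p-1)(p+1)/p\ge4$.
\item[(N2)] Under the Artin maps, the projection $F_M^\times\to M^\times$ corresponds to the inclusion of Galois groups (\cite{lau}; see also \cite[\S3.1]{cegm}).
\end{itemize}
By (N1) and Lemma~\ref{lem:layer}, the element $g=\gamma(y)/y$ satisfies
\begin{equation}\label{eq:g}
g=1+t+\beta^pt^2+(\beta^{2p}-\beta^p/2)t^3+O(t^4).
\end{equation}
As $\gamma\in P_K$, it fixes $\bar k$, and $\gamma(y^s)=g^sy^s$ for all rational $s$.

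\subsection{Artin--Schreier classes}\label{ss:AS}
Let $P=H\cap P_K$, and let $F^{\mathrm t}$ be the maximal tame extension of $F$, which has Galois group $P$. For $x\in F^{\mathrm t}$, define $\langle x\rangle:P\to\F_p$ by $\sigma\mapsto\sigma x^\natural-x^\natural$, where $x^\natural$ is a root of $X^p-X=x$. If $A$ is a finite $\F_p$-algebra, we extend this linearly to $F^{\mathrm t}\otimes A\to\Hom(P,A)$. We have $\langle\varphi x\rangle=\langle x\rangle$, and $\langle x\rangle=0$ if $x$ is integral. Moreover the map is injective on $\bigoplus_s(\bar k\otimes A)y^s$, where $s$ runs over the positive rationals which are $p$-adic units.

By Lang's theorem we may choose generators $\lambda_i^*$ of the $i$th component of $W(\bar k)\otimes\CO$ with $\varphi(\lambda^*_{i+1})=\lambda_i^*$ and $\lambda^*_{i+f}=\alpha\lambda_i^*$. Then $G_K$ acts on $\lambda_i^*$ through $\tilde\mu^{-1}$, and we may assume that the reduction of $\lambda_i^*$ is inverse to $\lambda_i$ in the $i$th component.

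Let $\CV$ be the $\CO$-module with generators $x_i,x_i'$ for $i\in\Z$ and relations
$$x_{i+f}=\alpha x_i,\qquad x'_{i+f}=\alpha x'_i,\qquad x_i=x_{i+1}\ \text{ if }b_i=0.$$
It is free on the $x_i$ with $b_i\ne0$ and all the $x_i'$, for $0\le i<f$. Put $r_i'=r_i+2$ if $b_i=1$, and $r_i'=r_i+1$ otherwise. For $A=\F$ or $A=\CO/T\gm$, the rule
$$x_i\mapsto\langle\lambda_i^*y^{r_i}\rangle,\qquad x_i'\mapsto\langle\lambda_i^*y^{r_i'}\rangle$$
is well defined by (\ref{eq:digits}) and embeds $\CV\otimes A$ in $\Hom(P,A)$. We treat it as an inclusion. Define elements of $\CV$ by
\begin{equation}\label{eq:Y}
Y_i=\begin{cases}x_{i+1}+\beta_ix_i&\text{if }b_i=1,\\(1-b_i)x_i&\text{otherwise,}\end{cases}\qquad
Y_i'=\begin{cases}x_i'+\beta_i^{-1}x_{i+1}&\text{if }b_i=2,\\x_i'&\text{otherwise.}\end{cases}
\end{equation}
By (\ref{eq:digits}) and (\ref{eq:g}), the operator $\Delta=\gamma-1$ on $\Hom(P,A)$ satisfies
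\begin{equation}\label{eq:Delta}
\Delta x_i=0,\qquad\Delta x_i'=\Delta Y_i'=Y_i.
\end{equation}

\begin{lemma}\label{lem:chain}
For each $i$ there are elements $m_j\in y^{r_i}F$, indexed by the integers $j\le3$, such that:
\begin{enumerate}
\item $\gamma(m_j)=m_j+m_{j-1}$;
\item $\val(m_j)\ge-j-2$ for all $j$, and $\val(m_j)\ge-j-1$ for $j<0$;
\item $\langle\lambda_i^*(m_0+Tm_1)\rangle$ is a unit multiple of $Y_i+TY_i'$ in $\CV/T\gm\CV$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=y^{r_i+b_i}=y^{pr_{i+1}}$. Then $\langle\lambda_i^*z\rangle=x_{i+1}$ and $\Delta(zy^j)=zy^j(g^j-1+O(t^p))$ for $j\in\Z$. From (\ref{eq:g}) we get
\begin{align*}
\Delta(zy^2)&=z\bigl(2y+(2\beta^p+1)(1+\beta^pt)+O(t^2)\bigr),\\
\Delta(zy)&=z\bigl(1+\beta^pt+O(t^2)\bigr),\qquad\Delta(z\,k[[t]])\subset zt^2k[[t]].
\end{align*}
Put $\phi_j=\Delta^{3-j}(zy^3/6)$. Then $\phi_2=z(y^2/2+O(y))$, so for some $\delta\in k$ we have
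\begin{align*}
\phi_1&=z\bigl(y+\delta(1+\beta^pt)+O(t^2)\bigr),\qquad\phi_0=z\bigl(1+\beta^pt+O(t^2)\bigr),\\
\phi_{-j}&=z\bigl((-1)^jj!\,\beta^pt^{j+1}+O(t^{j+2})\bigr)\qquad(j\ge1).
\end{align*}
Set $m_j=\phi_j$ if $b_i=0$, and $m_j=\phi_{j+1-b_i}$ otherwise. Then (1) is clear, and (2) follows from $r_i\le1$. Discarding the integral terms, we find that
$$\langle\lambda_i^*m_0\rangle=\kappa Y_i,\qquad\langle\lambda_i^*m_1\rangle=\kappa(Y_i'+\kappa'Y_i)$$
for some $\kappa'$, where $\kappa=1$ if $b_i\le1$ and $\kappa=(-1)^{b_i}(b_i-2)!\,\beta_i$ if $b_i\ge2$. So (3) holds with the unit $\kappa(1+\kappa'T)$.
\end{proof}

\section{The Artin--Hasse exponential}\label{sec:AH}
In this section we express the restriction of a class to $P$ in terms of its values on the units $u_i$ and $u_i'$.

\subsection{A norm formula}
In the Kummer tower used in \cite{cegm}, Artin--Hasse units are norm-compatible. In our tower there is a correction.

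\begin{lemma}\label{lem:norm}
Let $s\in(q-1)^{-1}\Z$ be positive and prime to $p$, and let $x\in l$. Put $\delta=1$ if $s\equiv1\bmod p$, and $\delta=0$ otherwise. The image of $\AH(xt^s)\in F_M^\times$ in $M^\times/(M^\times)^p$ is
$$\AH([x]\pi^s)\cdot\AH\bigl([x^{1/p}]\pi^{(s+p-1)/p}\bigr)^{-\delta}.$$
\end{lemma}
\begin{proof}
Put $x_1=[x^{1/p}]$. By (N1), the image in $M_1^\times$ is $\AH(x_1t_1^s)$ times a unit congruent to $1$ modulo $t_1^4$. The extension $M_1/M$ has break $q-1$, and $1+3/p>p/(p-1)$. So by \cite[V.3]{serre_cl} the norm of this unit is a $p$th power. It remains to find the norm of $\AH(x_1t_1^s)$.

We have $\pi=t_1^p/(1-t_1^{p-1})$. Regard $t_1^{1/(q-1)}$ as an indeterminate and define $\pi^{1/(q-1)}$ by this equation. Then $W(l)[[t_1^{1/(q-1)}]]$ is free of rank $p$ over $W(l)[[\pi^{1/(q-1)}]]$ and specializes to $\CO_{M_1}$ over $\CO_M$, so we may compute the norm with formal power series. With coefficients in $L$ we have
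$$t_1^r=\pi^{r/p}\Bigl(1-\frac rp\,\pi^{(p-1)/p}+O(\pi^{2(p-1)/p})\Bigr),$$
and the trace of $\pi^{r/p}$ is $p\pi^{r/p}$ if $p$ divides $r$ and is $0$ otherwise. Apply this with $r=sp^j$. Modulo terms of exponent greater than $2(p-1)/p$, the trace of $\log\AH(x_1t_1^s)$ is
$$\sum_{j\ge1}p^{1-j}x_1^{p^j}\pi^{sp^{j-1}}-\delta s\,x_1\pi^{(s+p-1)/p}.$$
Modulo such terms the norm is therefore $\AH([x]\pi^s)\AH(x_1\pi^{(s+p-1)/p})^{-\delta s}$. Both series have integral coefficients, and $2(p-1)/p>p/(p-1)$ because $p\ge5$. Their ratio thus specializes to a $p$th power.
\end{proof}

\subsection{Coordinates on the cohomology}
Define
\begin{equation}\label{eq:hat}
\hat u_i=\begin{cases}0&\text{if }b_i=0,\\-u_i/b_i&\text{if }1\le b_i\le p-2,\\u_i-u_{i+1}&\text{if }b_i=p-1,\end{cases}\qquad
\hat u_i'=\begin{cases}u_i'-u_{i+1}'&\text{if }b_i=0,\\-u'_{i+1}&\text{if }b_i=1,\\u_i'/(1-b_i)&\text{if }b_i\ge2,\end{cases}
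\end{equation}
and let $\Phi:H^1(G_K,\F(\chi))\to\CV\otimes\F$ be the map
\begin{equation}\label{eq:Phi}
\Phi(c)=\sum_{i=0}^{f-1}\bigl(c(\hat u_i)\,x_i+c(\hat u_i')\,x_i'\bigr).
\end{equation}

\begin{proposition}\label{prop:Phi}
We have $c|_P=\Phi(c)$, up to a non-zero scalar independent of $c$. Moreover $\Delta\Phi(c)=0$, and $\Phi$ is injective if $\chi\ne1$.
\end{proposition}
\begin{proof}
The \'etale $\varphi$-module of $\chi|_H$ is $\bigoplus_i\lambda_i^*y^{r_i}\F((t))$, and $H^1(H,\F(\chi))$ is the cokernel of $\varphi-1$ on it. So $c|_H$ is represented by an integral element plus a finite sum $\sum e_{i,s}\lambda_i^*y^s$, in which $s\in r_i+\Z$ is positive and prime to $p$.

Schmid's formula \cite[XIV.5]{serre_cl} says that, up to a fixed sign, the Artin--Schreier character of $z\in F_M$ takes the value $\tr_{l/\F_p}\mathrm{Res}(z\,d\log u)$ at $u\in F_M^\times$. We have $d\log\AH(xt^s)=s\sum_{j\ge0}(xt^s)^{p^j}dt/t$. Together with (N2) and Lemma~\ref{lem:norm}, this gives
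$$\pm[l:k]\,s\,e_{i,s}=c\bigl(\varepsilon_s(\lambda_i)-\delta\,\varepsilon_{(s+p-1)/p}(\lambda_{i+1})\bigr),$$
with $\delta$ as in the lemma and a sign independent of $i$, $s$ and $c$. The right side vanishes if $s\ge r_i+3$, and also if $s=r_i+2$ and $b_i\ne1$. For $s=r_i$ and $s=r_i'$, it equals $s\,c(\hat u_i)$ and $s\,c(\hat u_i')$ respectively, by (\ref{eq:digits}). This proves the first assertion.

The second holds because $c|_P$ extends to a homomorphism on $P_K$, which contains $\gamma$. Finally, $G_K/P$ is the product of $\Z_p$ and the tame quotient of $G_K$, so $H^1(G_K/P,\F(\chi))=0$ if $\chi\ne1$.
\end{proof}

Some of the units in (\ref{eq:hat}) may not belong to the basis of \cite{ddr}. The identity $\AH(X^p)=\exp(-pX)\AH(X)^p$ gives $u_i=-\beta_iu'_{i+1}$ if $b_i=0$, and $u_i'=-\beta_iu'_{i+1}$ if $b_i=1$. These relations express them in that basis.

\section{A splitting of the cohomology}\label{sec:split}

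\subsection{Rings of periods}
For $r>0$, let $w_r$ be the Gauss valuation on $W(\CO_{C^\flat})[1/p,1/[t]]$ given by
$$w_r\Bigl(\sum_j[z_j]p^j\Bigr)=\min_j\,(r\,\val(z_j)+jN).$$
The addition law for Witt vectors shows that
\begin{equation}\label{eq:teich}
w_r([z]+[z']-[z+z'])\ge N+r\min(\val(z),\val(z')).
\end{equation}
For a compact interval $I'\subset(0,\infty)$, put $w_{I'}=\min_{r\in I'}w_r$. Let $B^{I'}$ be the tensor product over $\Q_p$ of $E$ with the completion for $w_{I'}$, equipped with the tensor product valuations. We write $B^r$ for $B^{[r,r]}$. The group $G_K$ acts isometrically, and $\varphi:B^{I'}\to B^{I'/p}$ is an isometric isomorphism. We fix
$$\theta=1.1,\qquad I=[\theta/p,\theta],$$
and use the following standard facts.
\begin{itemize}
\item[(B1)] The kernel of $\varphi-1:B^I\to B^{\theta/p}$ is $E$. This is the computation of the global functions on the Fargues--Fontaine curve \cite[\S II.2]{fs}.
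\item[(B2)] We have $H^1(H,B^{I'})=0$, and $(B^{I'})^H$ is the analogous ring for the completed perfection of $F$ \cite[\S7.1]{ff}. Thus each component of $(B^r)^H$ has the orthogonal basis $([y^s])_{s\in\Z[1/p]}$ over $E$.
\item[(B3)] If $N\in I'$, there is a natural continuous map $B^{I'}\to B^+_\dR\otimes E$, which is $G_K$-equivariant and $K\otimes E$-linear \cite[\S2.2]{berger}.
\end{itemize}

A finite extension of the completed perfection of $F$ contains elements of trace $1$, over any intermediate field, with valuation arbitrarily close to $0$. By (\ref{eq:teich}), their Teichm\"uller lifts, divided by their traces, are elements of the same kind in $B^I$. This is the first Tate--Sen condition, with arbitrarily small constant. As $\psi^\circ\equiv1\bmod p$, successive approximation \cite[\S3.2]{bc} gives $e\in B^I$ with
\begin{equation}\label{eq:e}
\psi^\circ(\sigma)\sigma(e)=e\ \text{ for }\sigma\in H,\qquad w_I(e-1)\ge N-0.1\ge3.9.
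\end{equation}

For $x\in C^\flat$, we choose the root $x^\natural$ of $X^p-X=x$ to have valuation $\max(\val(x),\val(x)/p)$. Then
\begin{equation}\label{eq:natural}
w_I([x^\natural])=w_{\theta/p}([x]),\qquad w_{\theta/p}\bigl((\varphi-1)[x^\natural]-[x]\bigr)\ge w_{\theta/p}([x])+N.
\end{equation}

\begin{lemma}\label{lem:solve}
Every $h\in B^{\theta/p}$ equals $(\varphi-1)z$ for some $z\in B^I$ with $w_I(z)\ge w_{\theta/p}(h)$.
\end{lemma}
\begin{proof}
Up to an error of valuation at least $w_{\theta/p}(h)+N$, the element $h$ is a finite sum of terms $[x]\otimes o$, with $o\in E$, each of valuation at least $w_{\theta/p}(h)$. Apply (\ref{eq:natural}) to each term and iterate.
\end{proof}

\subsection{Vanishing on a circle}
For $I'\subset I$ put $D^{I'}=B^{I'}(\psi)^H$. By (\ref{eq:factor}) and (\ref{eq:e}), the element $e\lambda_i^*[y^{r_i}]$ is an $H$-invariant generator of the $i$th component of $B^{I'}(\psi)$. So by (B2), the groups $H^0$ and $H^1$ of $G_K$ acting on $B^{I'}(\psi)$ are the kernel and cokernel of the operator
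$$\partial=\zeta^{-1}(\gamma-1):D^{I'}\to D^{I'}.$$
If $x$ lies in $y^{r_i}$ times the completed perfection of $F$, then (\ref{eq:factor}), (\ref{eq:teich}) and (\ref{eq:e}) give
\begin{equation}\label{eq:approx}
w_r\Bigl(\partial(e\lambda_i^*[x])-e\lambda_i^*\bigl([\gamma x-x]-T[x]\bigr)\Bigr)\ge3.9+r\,\val(x)\qquad(r\in I).
\end{equation}

\begin{proposition}\label{prop:circle}
The operator $\partial$ is bijective on $D^\theta$ and on $D^{\theta/p}$. On each, its inverse lowers the valuation by at most $1.55$.
\end{proposition}
\begin{proof}
Using $\varphi$, it suffices to treat the $i$th component of $D^\theta$. This has the orthogonal basis $\by^s=e\lambda_i^*[y^s]$, for $s\in r_i+\Z[1/p]$, with $w_\theta(\by^s)=-\theta s$. Write $(\gamma-1)y^s=\sum_{s'<s}d_{s,s'}y^{s'}$ with $d_{s,s'}\in k$, and define a continuous linear operator by
$$\tilde\Delta\by^s=\sum_{s'<s}\tau_i([d_{s,s'}])\,\by^{s'}.$$
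By (\ref{eq:teich}) and (\ref{eq:approx}), the difference $\partial-(\tilde\Delta-T)$ raises valuations by at least $3.9$. It is therefore enough to prove the assertion for $\tilde\Delta-T$.

Let $D_m$ be the closed span of the $\by^s$ with $s\in r_i+p^{-m}\Z$; it is stable under $\tilde\Delta$. On $D_0$, the operator $\tilde\Delta$ raises valuations by at least $\theta>v(T)$. So $\tilde\Delta-T$ is bijective there, and its inverse lowers valuations by $1$.

Now let $m\ge1$. The quotient $D_m/D_{m-1}$ has an orthogonal basis consisting of the $\by^s$ for which $p^ms$ is a $p$-adic unit. If $u\in\F_p^\times$ is the class of $p^ms$, then (\ref{eq:g}) gives
$$g^s=1+ut^{1/p^m}+\Bigl(u\beta^p+\binom u2\Bigr)^{1/p^m}t^{2/p^m}+\cdots.$$
The next exponent below $s$ in the basis is $s^-=s-p^{-m}$ if $u\ne1$, and $s^-=s-2p^{-m}$ if $u=1$. In both cases $d_{s,s^-}\ne0$. Hence $\tilde\Delta$ acts on $D_m/D_{m-1}$ as the shift $\by^s\mapsto\by^{s^-}$ followed by a triangular operator with integral entries and units on the diagonal. The latter is a bijective isometry. So $\tilde\Delta$ is bijective on this quotient, and its inverse lowers valuations by at most $2\theta/p^m$. Since $2\theta/p^m<v(T)$, the same holds for $\tilde\Delta-T$.

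The operator $\tilde\Delta-T$ does not lower valuations. By induction it is therefore bijective on every $D_m$, with an inverse that lowers valuations by at most
$$1+\sum_{j\ge1}2\theta/p^j=1+2\theta/(p-1)\le1.55.$$
This bound is uniform in $m$ and the union of the $D_m$ is dense, so the proposition follows.
\end{proof}

\subsection{The summands}
By (B1) and Lemma~\ref{lem:solve}, there is an exact sequence of Banach representations
$$0\to E(\psi)\to B^I(\psi)\xrightarrow{\varphi-1}B^{\theta/p}(\psi)\to0.$$
Proposition~\ref{prop:circle} shows that it induces an isomorphism $H^1(G_K,E(\psi))\cong H^1(G_K,B^I(\psi))$. The right side is a module over $K\otimes E$. Its components give a decomposition
$$H^1(G_K,E(\psi))=\bigoplus_{i\in\Z/f\Z}\CL_i,$$
which does not depend on the choices made in Section~\ref{sec:tower}.

\begin{lemma}\label{lem:dR}
If $h_{i+n}>0$, then $\CL_i\subset H^1_f(G_K,E(\psi))$.
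\end{lemma}
\begin{proof}
The interval $p^nI$ contains $N=p^{n-1}(p-1)$. By (B3), the inclusion of $E(\psi)$ in $B^+_\dR\otimes E(\psi)$ therefore factors through $\varphi^{-n}:B^I(\psi)\to B^{p^nI}(\psi)$. Thus $\CL_i$ maps into the cohomology of the $(i+n)$th component of $B^+_\dR\otimes E(\psi)$. The graded pieces of this component are sums of copies of $\C_p(j)$ with $j\ge h_{i+n}>0$, so its cohomology vanishes \cite{tate}. Hence $\CL_i\subset H^1_g=H^1_f$.
\end{proof}

\section{A basis for the cohomology}\label{sec:basis}

\subsection{Construction of cocycles}
By (\ref{eq:factor}) we have $\psi\equiv1\bmod p$ on $P$. So a cocycle on $P$ with values in $\CO(\psi)$ reduces to an element of $\Hom(P,\CO/T\gm)$.

\begin{proposition}\label{prop:cocycle}
For each $i$ there is a cocycle $\ell_i:G_K\to T^{-1}\CO(\psi)$, with class in $\CL_i$, such that $\ell_i|_P$ takes values in $\CO$ and
$$\ell_i|_P\equiv Y_i+TY_i'\pmod{T\gm}.$$
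\end{proposition}
\begin{proof}
Take the $m_j$ of Lemma~\ref{lem:chain} and put $\bm_j=e\lambda_i^*[m_j]\in D^I$. Let $\ell'$ be the cocycle of $G_K$ with values in $D^I$ which is inflated from $G_K/H$ and satisfies $\ell'(\gamma)=\zeta\bm_{-1}$. It takes values in the $i$th component, and these have $w_I\ge0$ because $\val(m_{-1})\ge0$.

By Proposition~\ref{prop:circle}, there are $h\in D^{\theta/p}$ and $h'\in D^\theta$ with $\partial h=\bm_{-1}$ and $\partial h'=\bm_{-1}$. Then $(\varphi-1)\ell'$ is the coboundary of $\varphi h'-h$. So if $z\in B^I(\psi)$ satisfies $(\varphi-1)z=h-\varphi h'$, the cocycle
$$\ell(\sigma)=\ell'(\sigma)+(\sigma-1)z$$
takes values in $E(\psi)$, and its class lies in $\CL_i$.

We approximate $h$ and $h'$ using the sums
$$h_+=\sum_{j=0}^3T^j\bm_j\in D^{\theta/p},\qquad h_-=\sum_{j<0}T^j\bm_j\in D^\theta.$$
As $\theta/p\le0.22$, Lemma~\ref{lem:chain}(2) gives
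\begin{equation}\label{eq:sizes}
\begin{aligned}
w_{\theta/p}(T^j\bm_j)&\ge j-0.22(j+2)&&(0\le j\le3),\\
w_\theta(T^j\bm_j)&\ge-1+0.1(-j-1)&&(j<0).
\end{aligned}
\end{equation}
In particular $h_-$ converges, and every term has valuation at least $-1$. By (\ref{eq:approx}), up to errors of valuation at least $2.9$, the sums $\partial h_+$ and $\partial h_-$ telescope to $\bm_{-1}-T^4\bm_3$ and $-\bm_{-1}$. We also have $w_{\theta/p}(T^4\bm_3)\ge2.9$. Proposition~\ref{prop:circle} now gives
$$w_{\theta/p}(h-h_+)\ge1.35,\qquad w_\theta(h'+h_-)\ge1.35.$$

By (\ref{eq:sizes}), the terms of $h_+$ with $j=2,3$ have valuation greater than $1$. Using (\ref{eq:e}) to replace $e$ by $1$, we conclude that, modulo elements of valuation greater than $1$,
$$h-\varphi h'\equiv\lambda_i^*[m_0]+T\lambda_i^*[m_1]+\sum_{j<0}T^j\lambda^*_{i-1}[m_j^p].$$
Modulo $p$, the elements $\lambda_i^*$ and $\lambda_{i-1}^*$ are finite $\CO$-linear combinations of Teichm\"uller lifts. So we may replace the right side by a convergent sum of terms $[x]\otimes o$, with $x\in F^{\mathrm t}$ and $o\in E$, each of valuation at least $-1$. By (\ref{eq:natural}) and Lemma~\ref{lem:solve}, we may then take
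$$z=\sum[x^\natural]\otimes o+z',\qquad w_I(z')>1.$$
Thus $w_I(z)\ge-1$, and $\ell$ takes values in $T^{-1}\CO$.

Let $\sigma\in P$. Then $\ell'(\sigma)=0$ and $\psi(\sigma)\equiv1\bmod p$, so (\ref{eq:teich}) shows that $\ell(\sigma)$ differs from $\sum[\langle x\rangle(\sigma)]\,o$ by an element of valuation greater than $1$. The terms coming from $j<0$ have $x$ integral, and so contribute nothing. Hence $\ell|_P$ is integral and congruent to $\langle\lambda_i^*(m_0+Tm_1)\rangle$ modulo $T\gm$. By Lemma~\ref{lem:chain}(3), a unit multiple of $\ell$ has the required properties.
\end{proof}

\subsection{The integral classes}
From now on we put
$$S=\{\,i\in\Z/f\Z\mid h_{i+n}>0\,\},$$
and in sums we take the representatives $0\le i<f$.

\begin{theorem}\label{thm:basis}
Each $\CL_i$ is a line spanned by the class of $\ell_i$, and $H^1_f(G_K,E(\psi))=\bigoplus_{i\in S}\CL_i$. If $c$ is a cocycle with values in $\CO(\psi)$, then its class in $H^1(G_K,E(\psi))$ is $T^{-1}\sum\kappa_i\ell_i$ with all $\kappa_i\in\CO$, and
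\begin{equation}\label{eq:key}
Tc|_P\equiv\sum_i\kappa_i(Y_i+TY_i')\pmod{T\gm}.
\end{equation}
\end{theorem}
\begin{proof}
Suppose that a cocycle $c'$ with values in $\CO(\psi)$ equals $\sum\kappa_i\ell_i+(\psi-1)z$, where $\kappa_i\in\CO$ and $z\in E$. Since $v(\psi(\gamma)-1)=1$, evaluation at $\gamma$ gives $v(z)\ge-2$. On $P$, the coboundary therefore has valuation at least $N-2>1$. Hence
\begin{equation}\label{eq:key2}
c'|_P\equiv\sum_i\kappa_i(Y_i+TY_i')\pmod{T\gm}.
\end{equation}
The coefficient of $x_i'$ on the right is $T\kappa_i$. So if $c'\equiv0\bmod T\gm$, then no $\kappa_i$ is a unit.

Taking $c'=0$ shows that the classes of the $\ell_i$ are linearly independent. As $\psi\ne1,\chi_\cyc$, the space $H^1(G_K,E(\psi))$ has dimension $f$, so each $\CL_i$ is a line. The description of $H^1_f$ follows from Lemma~\ref{lem:dR} by comparing dimensions.

Now write the class of $c$ as $T^{-1}\sum\kappa_i\ell_i$ with $\kappa_i\in E$, and let $\kappa$ be a coefficient of least valuation. If $v(\kappa)<0$, then $c'=\kappa^{-1}Tc$ contradicts the first paragraph. So the $\kappa_i$ are integral, and (\ref{eq:key}) is (\ref{eq:key2}) for $c'=Tc$.
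\end{proof}

\section{Distinguished subspaces}\label{sec:main}

\subsection{The explicit description}
Let $\omega':G_K\to k^\times$ give the action on a $(q-1)$st root of the uniformizer $-[\beta]^p\pi$, and put
$$\chi_S=\prod_{i\in S}\tau_i\circ\omega',\qquad C_j=\prod_{i\in S,\ 0\le i<j}(-\beta_i)\quad(0\le j\le f).$$
If $S\ne\emptyset$, then $\chi=\chi_S$ means that $b_i=1$ for $i\in S$, that $b_i=0$ for $i\notin S$, and that $\alpha\equiv C_f\bmod\gm$. Recall that $Y_i$ and $Y_i'$ are defined in (\ref{eq:Y}), and $\Phi$ in (\ref{eq:Phi}).

\begin{theorem}\label{thm:main}
Let $p\ge5$, and let $\psi$ be any de Rham character of wild type, with reduction $\chi$.
\begin{enumerate}
\item If $\chi\ne\chi_S$, then
$$L_\psi=\Bigl\{\,c\in H^1(G_K,\F(\chi))\Bigm|\Phi(c)\in\sum_{i\in S}(\F\,Y_i+\F\,Y_i')\,\Bigr\}.$$
\item Suppose that $\chi=\chi_S$ and $S\ne\emptyset$, and choose $\tau_0$ so that $f-1\in S$. Let $(\xi:\xi')\in\mathbf P^1(\F)$ be the reduction of $(T:\alpha-C_f)$. Then $L_\psi$ is defined by the equations
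$$c(u_i')=c(u'_{i+1})\ \text{ for }i\notin S,\qquad\xi\sum_{j\in S}C_j\,c(u_j)=\xi'\,c(u_f').$$
\item If $\chi=1$ and $S=\emptyset$, then $L_\psi$ is spanned by the reduction of $(\psi-1)/z$, where $z$ is a value of $\psi-1$ of least valuation.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:basis}, $L_\psi$ is the reduction of $\bigoplus_{i\in S}\CL_i$. In case (3) this is the image of the torsion of $H^1(G_K,\CO(\psi))$, which is generated by the given cocycle.

In the other cases let $c\in L_\psi$. By (\ref{eq:key}), there are $\kappa_i\in\CO$, for $i\in S$, such that $Y=T^{-1}\sum_{i\in S}\kappa_iY_i$ lies in $\CV$ and
\begin{equation}\label{eq:red}
c|_P=Y+\sum_{i\in S}\kappa_iY_i'\quad\text{in }\CV\otimes\F.
\end{equation}
Let $Q$ be the quotient of $\sum_j\CO x_j$ by $\sum_{i\in S}\CO Y_i$. Arrange the basis vectors $x_j$ with $b_j\ne0$ in a circle. If $b_i\ne1$, the relation $Y_i$ kills one of them. If $b_i=1$, it identifies $x_i$ with a unit multiple of the next one. So $Q$ is free unless the identifications go all the way round the circle and nothing is killed. This happens exactly when $b_i=1$ for $i\in S$ and $b_i=0$ for $i\notin S$, and then $Q\cong\CO/(\alpha-C_f)$.

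In case (1), it follows that $Q$ is torsion-free. Hence $Y\in\sum_{i\in S}\CO Y_i$. By (\ref{eq:red}) and Proposition~\ref{prop:Phi}, $L_\psi$ is contained in the stated space. If $\chi\ne1$, then $\Phi$ embeds that space in the kernel of $\Delta$ on $\sum_{i\in S}(\F Y_i+\F Y_i')$. The $Y_i'$ are independent modulo the $x_j$, so by (\ref{eq:Delta}) this kernel has dimension $|S|=\dim L_\psi$. If $\chi=1$, then all $b_i=p-1$ and all $u_i'=0$, and the stated space is defined by $c(u_i)=c(u_{i+1})$ for $i\notin S$. Since $S\ne\emptyset$, these are $f-|S|$ independent conditions on a space of dimension $f+1$. The dimension is thus $|S|+1=\dim L_\psi$. This proves (1).

In case (2), let $\phi$ be the linear form on $\sum_j\CO x_j$ with $\phi(x_j)=C_j$ for $0\le j<f$. It kills $Y_i$ for $i\in S\setminus\{f-1\}$, and $\phi(Y_{f-1})=\alpha-C_f$. Therefore $T\phi(Y)=(\alpha-C_f)\kappa_{f-1}$, and so $\xi\phi(Y)=\xi'\kappa_{f-1}$ in $\F$. By (\ref{eq:red}), (\ref{eq:hat}) and Proposition~\ref{prop:Phi}, this is the last of the stated equations. The others say that the coefficient of $x_i'$ vanishes for $i\notin S$, which also follows from (\ref{eq:red}).

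To see that the equations suffice, note that the $Y_i$ with $i\in S$ satisfy exactly one linear relation over $\F$, and that it involves $Y_{f-1}$. So the kernel of $\Delta$ on $\sum_{i\in S}(\F x_i+\F x_i')$ has dimension $|S|+1$, and the last equation is a non-trivial condition on it. As $\Phi$ is injective, the space of solutions has dimension at most $|S|=\dim L_\psi$.
\end{proof}

The proof uses nothing about $S$ except that $L_\psi$ is the reduction of $\bigoplus_{i\in S}\CL_i$. The same formulas therefore give the reduction of this sum for every subset $S$ of $\Z/f\Z$.

\subsection{Serre weights}
For strongly generic $\chi$ we recover the subspaces of \cite{ddr}, together with a lift of their basis to characteristic zero.

\begin{corollary}\label{cor:generic}
Suppose that $\chi$ is strongly generic and that $\psi$ has wild type. Put $J=\{j\mid h_{j+a}>0\}$.
\begin{enumerate}
\item The lattice $H^1(G_K,\CO(\psi))$ is the direct sum of its intersections with the lines $\CL_i$, and the reduction of $\CL_{j+1}$ is spanned by $c_j$.
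\item The space $L_\psi$ is spanned by the $c_j$ with $j\in J$.
\item Let $\rho$ be an extension of $\chi_2$ by $\chi_1$, let $\tilde\chi_1,\tilde\chi_2$ be de Rham lifts with $\tilde\chi_1\tilde\chi_2^{-1}=\psi$, and let $V$ be a Serre weight belonging to $J$. Then $V\in W(\rho)$ if and only if the extension $\rho$ lifts to a de Rham extension of $\tilde\chi_2$ by $\tilde\chi_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $r_i>1/(p-1)$, so $u_i'=0$ and $\Phi(c)=-\sum_ib_i^{-1}c(u_i)x_i$. Moreover $Y_i$ is a unit multiple of $x_i$, and $\chi\ne\chi_S$ for every $S$. So the reduction of $\CL_{j+1}$ is defined by $c(u_i)=0$ for $i\not\equiv j+1\bmod f$. This gives (1), by Nakayama's lemma. Part (2) follows because $j+1\in S$ if and only if $j\in J$. Part (3) follows from (2) and Theorem~\ref{thm:cegm}.
\end{proof}

\subsection{Tame types}\label{ss:tame}
We now show that the hypothesis $a\ge2$ cannot be weakened to $a\ge1$.

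\begin{proposition}\label{prop:tame}
If $f\ge2$, then every strongly generic $\chi$ has a de Rham lift with $a=1$ for which (\ref{eq:rule}) fails.
\end{proposition}
\begin{proof}
Let $\psi$ be a crystalline lift as in Theorem~\ref{thm:cegm} with $J=\{0\}$, so that $L_\psi=\F c_0$. After an unramified twist we may assume that $H^1_f=H^1_g$ for $\psi$. Let $\delta$ be the character such that $\delta\circ\Art$ kills $p$ and sends $x\in\CO_K^\times$ to $\tau_0(x/[\bar x])$. The lift $\psi_m=\psi\delta^{p^m}$ has $a=1$ and weights $(h_0+p^m,h_1,\dots,h_{f-1})$, so (\ref{eq:rule}) predicts that $L_{\psi_m}=\F c_{f-1}$. We show instead that $L_{\psi_m}=\F c_0$ for infinitely many $m$.

Choose de Rham cocycles $z_m:G_K\to\CO(\psi_m)$ whose reductions span the lines $L_{\psi_m}$. Since $G_K$ is topologically finitely generated, a subsequence converges uniformly to a cocycle $z:G_K\to\CO(\psi)$. The reductions are eventually constant along it, so it suffices to prove that $z$ is de Rham. As $h_0>0$ and $h_i\ge-p$, it is enough by \cite{tate} to show for each $i\ne0$ that $z$ is a coboundary in $R(\psi)$, where
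$$R=(B^+_\dR/\mathrm{Fil}^{p+1})\otimes_{K,\tau_i}E.$$

The $\tau_i$-labelled weight of $\delta$ is $0$, so $\log\delta$ is a coboundary in $\C_p\otimes_{K,\tau_i}E$ \cite[III, Appendix]{serre_ab}. By \cite{tate} it is then the coboundary of some $x\in R$. For large $m$, multiplication by $\exp(p^mx)$ is an isomorphism $R(\psi_m)\to R(\psi)$. Now $z_m$ is a coboundary in $B_\dR^+\otimes E(\psi_m)$ by \cite[Lemma~3.8.1]{bk}. Hence the $\exp(p^mx)z_m$ are coboundaries in $R(\psi)$, and along the subsequence they converge to $z$. Since $R$ is a Banach space and $H^1(G_K,R(\psi))$ is finite-dimensional, the coboundaries are closed. So $z$ is one of them.
\end{proof}

\section{The quadratic case}\label{sec:quad}
Let $f=2$, and suppose that $\psi$ has wild type and exactly one positive weight. We list the possibilities for $L_\psi$ given by Theorem~\ref{thm:main}. In the first two subsections we number the embeddings so that $S=\{1\}$.

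\subsection{Non-zero digits}
Suppose that $b_0b_1\ne0$; these are Cases I and II of \cite[\S8]{ddr}. Then $L_\psi$ is defined by:
\begin{itemize}
\item $c(u_0)=0$, if $b_1\ge2$ and $b_0\le p-2$;
\item $c(u_0)=c(u_1)$, if $b_1\ge2$ and $b_0=p-1$;
\item $c(u_1)+\beta_1c(\hat u_2)=0$, if $b_1=1$, together with $c(u_0')=0$ when $\chi$ is cyclotomic.
\end{itemize}
In the first case $L_\psi$ is the line spanned by $c_0$. In the second it is not spanned by any part of the basis of \cite{ddr}.

\subsection{A zero digit}
Suppose that $b_0b_1=0$, which is Case III of \cite[\S8]{ddr}. If $\chi\ne\chi_S$, then $L_\psi$ is the line on which all the $c(u_i')$ vanish. This is the gently ramified subspace of \cite{ddr}. If $\chi=\chi_S$, then $(b_0,b_1)=(0,1)$ and $L_\psi$ is the line
$$\xi\,c(u_1)=\xi'\,c(u_2').$$
After enlarging $E$ if necessary, every line in $H^1(G_K,\F(\chi))$ arises in this way from an unramified twist of $\psi$.

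\subsection{Rubin's setting}
Finally, let $\psi$ be the product of the Lubin--Tate character for the uniformizer $-p$, with weights $(h_0,h_1)=(0,1)$, and a non-trivial character of finite order of the anticyclotomic $\Z_p$-extension. Then $\beta^p=-\beta$, so $-[\beta]^p\pi=p$ and $\chi=\chi_{\{1\}}$. Also $\alpha$ is a root of unity of order prime to $p$.

If $a$ is odd, then $S=\{1\}$ and $\alpha=C_2$, so $L_\psi$ is defined by $c(u_1)=0$. If $a$ is even, then $S=\{0\}$ and $L_\psi$ is defined by $c(u_0')=0$. Thus the two lines between which the Bloch--Kato subspace alternates in \cite{rubin,bko,bkno} reduce to the two lines of the Artin--Hasse basis for the uniformizer $p/[\beta]$.

\begin{thebibliography}{99}

\bibitem{abr} V.~Abrashkin, \emph{The field of norms functor and the Br\"uckner--Vostokov formula}, Math. Ann. \textbf{308} (1997), 5--19.

\bibitem{an} J.~An, \emph{Irreducible components of crystabelline deformation rings: the wildly ramified case}, arXiv:2610.16225.

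\bibitem{bs} R.~Bartlett and M.~F.~A. Steinmetz, \emph{Explicit Serre weights for $\mathrm{GL}_2$ via Kummer theory}, arXiv:2207.00402.

\bibitem{berger} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem{bc} L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008), 303--337.

\bibitem{bk} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 333--400.

\bibitem{bkno} A.~Burungale, S.~Kobayashi, K.~Nakamura and K.~Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.

\bibitem{bko} A.~Burungale, S.~Kobayashi and K.~Ota, \emph{Rubin's conjecture on local units in the anticyclotomic tower at inert primes}, Ann. of Math. (2) \textbf{194} (2021), 943--966.

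\bibitem{bdj} K.~Buzzard, F.~Diamond and F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010), 105--161.

\bibitem{cegm} F.~Calegari, M.~Emerton, T.~Gee and L.~Mavrides, \emph{Explicit Serre weights for two-dimensional Galois representations}, Compos. Math. \textbf{153} (2017), 1893--1907.

\bibitem{cc} F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998), 581--611.

\bibitem{ddr} L.~Demb\'el\'e, F.~Diamond and D.~P. Roberts, \emph{Serre weights and wild ramification in two-dimensional Galois representations}, Forum Math. Sigma \textbf{4} (2016), e33.

\bibitem{ds} F.~Diamond and D.~Savitt, \emph{Serre weights for locally reducible two-dimensional Galois representations}, J. Inst. Math. Jussieu \textbf{14} (2015), 639--672.

\bibitem{ff} L.~Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

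\bibitem{fs} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem{gls} T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

\bibitem{lau} F.~Laubie, \emph{Extensions de Lie et groupes d'automorphismes de corps locaux}, Compositio Math. \textbf{67} (1988), 165--189.

\bibitem{lwx} R.~Liu, D.~Wan and L.~Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. \textbf{166} (2017), 1739--1787.

\bibitem{rubin} K.~Rubin, \emph{Local units, elliptic units, Heegner points and elliptic curves}, Invent. Math. \textbf{88} (1987), 405--422.

\bibitem{serre_ab} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{serre_cl} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

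\bibitem{serre} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem{ste} M.~F.~A. Steinmetz, \emph{Explicit Serre weights for two-dimensional Galois representations over a ramified base}, arXiv:2002.06029.

\bibitem{tate} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem{win} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

\end{thebibliography}

\end{document}
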